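\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title[Generators and Syzygies of Truncated Symmetric Polynomials]
{Minimal Generators and Syzygies of Truncated Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel of the map in cohomology induced by $(\mathbb CP^d)^n\to BU(n)$
is the ideal of truncated symmetric polynomials of Adem and Reichstein.
We give an explicit minimal system of generators for this ideal for all $n$
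and $d$, with coefficients in any commutative ring. Over a field this proves
a conjecture of Galetto and decides exactly when the ideal is generated by a
regular sequence. For $d\ge n-1$ we also compute the ranks of all the modules
in its minimal free resolution, in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Restriction to a maximal torus identifies the cohomology of $BU(n)$ with the
ring of symmetric polynomials in $n$ variables. Adem and Reichstein \cite{AR}
studied the further restriction to a product of finite dimensional projective
spaces. For a commutative ring $K$ and integers $n,d\ge 1$, let $I(n,d)$ be
the kernel of
\[ H^*(BU(n),K)\to H^*((\mathbb CP^d)^n,K). \]
We write $P_\lambda$ for the sum of the monomials in the orbit of $x^\lambda$,
and $(j^q)$ for the partition with $q$ parts equal to $j$.

Over a field in which $n!$ is invertible, $I(n,d)$ is generated by the power
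sums $P_{d+1},\dots,P_{d+n}$; see \cite{AR} and, independently, \cite{CKW}.
In characteristic $p$ with $p\le n\le 2p-1$ it suffices to add
$P_{((d+1)^p)}$ \cite[Theorem 5.1]{AR}. Galetto \cite[Theorem 4.3]{G} removed
the restriction on $n$ by showing that the $P_{(j^{p^i})}$ with
$d<j\le d+n/p^i$ always generate. Some of these are $p$-th powers of others,
and he conjectured that discarding them leaves a minimal system
\cite[\S5]{G}. Our first result is that this is true.

\begin{thm}\label{thm1.1}
Over a field of characteristic $p>0$ the ideal $I(n,d)$ is minimally
generated by the elements $P_{(j^{p^i})}$ such that $i\ge0$,
$d<j\le d+n/p^i$, and $j/p$ is not an integer greater than $d$.
If $n=\sum n_ip^i$ is the base $p$ expansion of $n$, their number is
\begin{equation}\label{e.count}
n+\sum_{i\ge0}\min\left(\Big\lfloor\frac n{p^{i+1}}\Big\rfloor,\;
d-\Big\lfloor\frac{d+n_i}p\Big\rfloor\right).
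\end{equation}
\end{thm}

The next statement completes \cite[Theorem 6.1]{AR}, which does not cover
the case $d=1$, $n\equiv-1\pmod p$.

\begin{cor}\label{cor1.2}
Over a field of characteristic $p>0$, $I(n,d)$ is generated by a regular
sequence if and only if either $n<p$, or $d=1$ and $n+1=ap^s$ with
$1\le a<p$ and $s\ge 0$.
\end{cor}

We deduce both results from a calculation that treats all coefficient rings
at once. Given $N\ge1$, call $q$ \emph{admissible} for $N$ if $q$ is $1$ or a
prime power, $q$ divides $N$, and
\[ dq<N\le dq+n. \]
Put $o_N=0$ if $d<N\le d+n$. Otherwise let $o_N$ be the product, over all $q$
admissible for $N$, of the prime dividing $q$. An empty product is $1$.

\begin{thm}\label{thm1.3}
For every commutative ring $K$, the component of degree $2N$ of
$I(n,d)/H^{>0}(BU(n),K)\,I(n,d)$ is isomorphic to $K/o_NK$. Thus $I(n,d)$ has
a minimal system of generators with one element in each degree $2N$ for which
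$o_N$ is not a unit in $K$.
\end{thm}

Formulas for these generators are given in Theorem~\ref{thm.Z}. For $K=\Z$
and $d\ge n-1$ the quotient above is the sum of $\Z^n$ and a finite group of
order $n!$.

We then pass from generators to syzygies. Over a field $\F$, let $\beta_i$ be
the rank of the $i$-th module in the minimal free resolution of
$H^*(BU(n),\F)/I(n,d)$ over $H^*(BU(n),\F)$. In characteristic zero this is a
Koszul complex. In characteristic $p$ define polynomials $b_i(t)$ by
\begin{equation}\label{e.b}
b_0=1+t,\qquad
b_{i+1}=b_i^{\,p}+t(1+t)^{p^{i+1}-p+1}\big((1+t)^{p-1}-t^{p-1}\big).
\end{equation}

\begin{thm}\label{thm1.4}
Let $\F$ have characteristic $p>0$ and let $n=\sum n_ip^i$ in base $p$.
If $d\ge n-1$, then
\[ \sum_i\beta_it^i=\prod_i b_i(t)^{n_i}. \]
For every $d\ge1$ the right hand side is a coefficientwise upper bound.
\end{thm}

For $p=2$ equality fails whenever $d<n-1$; see Remark~\ref{rem.sharp}.

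The proof of Theorem~\ref{thm1.4} involves two modules of independent
interest: the largest $\Sym_n$-fixed quotient of $\F_p[x_1,\dots,x_n]$, and
the image of the transfer. Pevzner \cite{P} determined the first for $n<2p$.
Derksen and Pevzner \cite{DP} showed that the Betti numbers of the second
depend only on $\lfloor n/p\rfloor$, and computed them for $n<3p$. We obtain
the total Betti numbers of both for all $n$ (Remark~\ref{rem.cofixed}). Our
argument uses the description in \cite{DP} of the transfer ideal by
elimination, together with a change of variables from that paper.

For $d<n-1$ our results give $\beta_1$ exactly, but in general they only
bound the higher $\beta_i$. We leave the following open.

\medskip
\noindent\textbf{Problem}: Determine $\beta_2,\dots,\beta_n$ when $p\le n$ and
$d<n-1$.

\section{Classifying spaces and symmetric invariants}

Let $T\subset U(n)$ be the diagonal torus. Then $H^*(BT,K)=K[x_1,\dots,x_n]$
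with $x_i$ in degree two, and $H^*(BU(n),K)$ is the subring
$R_n=K[x_1,\dots,x_n]^{\Sym_n}$; see \cite{Bor}. Restriction to
$(\mathbb CP^d)^n$ kills exactly the ideal generated by the $x_i^{d+1}$.
Hence $I(n,d)$ is
\[ I_{n,d}=(x_1^{d+1},\dots,x_n^{d+1})\cap R_n . \]
From now on we give $x_i$ degree one. The results of the introduction are
then the algebraic statements proved in \S\ref{sect.Z}, \S\ref{sect.reg} and
\S\ref{sect.betti}. We first record two other consequences of them.

\begin{cor}
(a) The kernel of $H^*(BO(n),\F_2)\to H^*((\mathbb RP^d)^n,\F_2)$ is
minimally generated by the polynomials of Theorem~\ref{thm1.1} for $p=2$.

\smallskip
(b) For $d\ge2$ and any $K$, the kernel of
$H^*(BSp(n),K)\to H^*((\mathbb CP^d)^n,K)$ is minimally generated by the
generators of $I_{n,\lfloor d/2\rfloor}$ given in Theorem~\ref{thm.Z},
evaluated at $x_1^2,\dots,x_n^2$.
\end{cor}

\begin{proof}
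The first source ring is the ring of symmetric polynomials in the degree one
generators of $H^*((\mathbb RP^\infty)^n,\F_2)$. The second is
$K[x_1^2,\dots,x_n^2]^{\Sym_n}$. The two kernels are therefore copies of
$I_{n,d}$ and $I_{n,\lfloor d/2\rfloor}$.
\end{proof}

\begin{cor}
Let $\tau_0=1$ and $\tau_{i+1}=\tau_i^p+p-1$. If $n=\sum n_ip^i$ in base $p$,
then $\dim H_*(U(n)/T,\F_p)^{\Sym_n}=\prod_i\tau_i^{n_i}$.
\end{cor}

\begin{proof}
We have $H^*(U(n)/T,\F_p)=\F_p[x_1,\dots,x_n]\otimes_{R_n}\F_p$. The
invariants in homology are thus dual to $M_n\otimes_{R_n}\F_p$, where $M_n$ is
the largest fixed quotient of $\F_p[x_1,\dots,x_n]$. Apply
Theorem~\ref{thm.Phi} with $u=1$ and $v=t=0$.
\end{proof}

\section{Truncated symmetric polynomials over a ring}\label{sect.Z}

We write $e_j$ for the elementary symmetric polynomials, $\ell(\lambda)$ for
the number of nonzero parts of $\lambda$, and $v_p$ for the $p$-adic
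valuation. The $P_\lambda$ with $\ell(\lambda)\le n$ form a basis of $R_n$,
and those with $\lambda_1>d$ form a basis of $I_{n,d}$. We allow $n=\infty$,
in which case $R_\infty=K[e_1,e_2,\dots]$ is the ring of symmetric functions.
Set
\[ Q_n(K)=I_{n,d}/R_n^+I_{n,d}, \]
where $R_n^+$ is the ideal of elements of positive degree. Then
$Q_n(K)=Q_n(\Z)\otimes K$. By the graded Nakayama lemma, homogeneous elements
generate $I_{n,d}$ if and only if their classes generate the $K$-module
$Q_n(K)$.

Suppose that $n$ is finite and that some $q$ is admissible for $N$. Let $L$
be the least common multiple of all such $q$. Choose integers $a_q$ with
$\sum a_q/q=1/L$, and put
\[ G_N=\sum_{q\text{ admissible}}(-1)^qa_q\,P_{((N/q)^q)}\in I_{n,d}. \]
If no $q$ is admissible, put $G_N=0$. The following theorem contains
Theorem~\ref{thm1.3}.

\begin{thm}\label{thm.Z}
For every commutative ring $K$, the degree $N$ component $Q_n(K)_N$ is
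isomorphic to $K/o_NK$ and is generated by $G_N$. Hence the $G_N$ for which
$o_N$ is not a unit in $K$ generate $I_{n,d}$, and every homogeneous
generating set contains an element of each of their degrees.
\end{thm}

We first treat infinitely many variables.

\begin{lem}\label{lem.stable}
$Q_\infty(\Z)_N$ is infinite cyclic for $N>d$ and is zero for $N\le d$.
\end{lem}

\begin{proof}
The second assertion is clear. As $Q_\infty(\Z)_N$ is finitely generated, it
suffices to show that $\mu_N=\dim Q_\infty(\F)_N$ equals $1$ for $N>d$ and
every prime field $\F$.

The ring $R_\infty$ is a Hopf algebra with
$\Delta P_\lambda=\sum_{\mu\cup\nu=\lambda}P_\mu\otimes P_\nu$, so
$I_{\infty,d}$ is a Hopf ideal. By Borel's theorem \cite[Theorem 7.11]{MM}, a
connected, evenly graded, commutative Hopf algebra of finite type over a
perfect field is, as an algebra, a tensor product of algebras $\F[w]$ and
$\F[w]/(w^r)$ with $r\ge 2$. Apply this to $R_\infty/I_{\infty,d}$, with
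degrees doubled.

Lift the generators $w$ to $R_\infty$ and complete them to a homogeneous
system of polynomial generators. After subtracting polynomials in the $w$, we
may assume that the additional generators lie in $I_{\infty,d}$. Then
$I_{\infty,d}$ is minimally generated by powers of distinct variables, so the
quotient has Hilbert series $\prod_N(1-z^N)^{\mu_N-1}$. The quotient also has
the basis $\{P_\lambda:\lambda_1\le d\}$, so this series equals
$\prod_{N\le d}(1-z^N)^{-1}$. Comparing exponents gives $\mu_N=1$ for $N>d$.
\end{proof}

Let $\varphi\colon(R_\infty)_N\to\Z$ take a symmetric function, written as a
polynomial in the $e_j$, to its coefficient of $e_N$. It vanishes on
$(R_\infty^+)^2$. In the Cauchy identity
$\sum P_\lambda(x)e_\lambda(y)=\sum e_\lambda(x)P_\lambda(y)$ of
\cite[I.4]{M}, take the coefficient of $e_N(x)$. We get
$P_N=\sum\varphi(P_\lambda)e_\lambda$. Waring's classical formula for the
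power sum $P_N$ therefore gives
\begin{equation}\label{e.waring}
\varphi(P_\lambda)=(-1)^{N-\ell}c_\lambda,\qquad
c_\lambda=\frac{N\,(\ell-1)!}{m_1!\,m_2!\cdots},
\end{equation}
where $\ell=\ell(\lambda)$ and $m_j$ is the number of parts equal to $j$.

For $m\ge0$ let $g_m$ be the greatest common divisor of the $c_\lambda$ with
$|\lambda|=N$, $\lambda_1>d$ and $\ell(\lambda)>m$. If $N\le d+m$ there are no
such $\lambda$, and $g_m=0$.

\begin{lem}\label{lem.gcd}
Let $N>d+m$ and let $p$ be a prime. Let $i_m$ be the largest $i$ such that
$p^i\mid N$ and $N>dp^i+m$. Then $v_p(g_m)=v_p(N)-i_m$.
\end{lem}

\begin{proof}
Take $\lambda$ as in the definition of $g_m$, and let $p^i$ be the largest
power of $p$ dividing all the $m_j$. Whenever $m_j>0$, the number
$m_jc_\lambda/N$ is a multinomial coefficient. Hence
$v_p(c_\lambda)\ge v_p(N)-i$. Moreover $p^i$ divides $N$, and
$N-\ell=\sum(j-1)m_j\ge dp^i$. Thus $i\le i_m$.

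For the opposite inequality put $q=p^{i_m}$ and
$\lambda=((d+1)^q,1^{N-(d+1)q})$. This is a partition because $N/q>d$, and its
length is $\ell=N-dq>m$. Here $c_\lambda=\frac Nq\binom{\ell-1}{q-1}$. Since
$q\mid\ell$, the binomial coefficient is $1$ modulo $p$ by Lucas' theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Z}]
We may assume that $K=\Z$ and $N>d$. The map $\varphi$ induces a surjection
of $Q_\infty(\Z)_N$ onto $g_0\Z\ne0$. By Lemma~\ref{lem.stable} it is an
isomorphism. The projection $R_\infty\to R_n$ maps $I_{\infty,d}$ onto
$I_{n,d}$ and $R_\infty^+I_{\infty,d}$ onto $R_n^+I_{n,d}$. Its kernel on
$I_{\infty,d}$ is spanned by the $P_\lambda$ with $\lambda_1>d$ and
$\ell(\lambda)>n$. Hence $\varphi$ induces
\begin{equation}\label{e.Q}
Q_n(\Z)_N\cong g_0\Z/g_n\Z .
\end{equation}
For $N\le d+n$ this group is infinite cyclic. For $N>d+n$, the power $p^i$ is
admissible exactly when $i_n<i\le i_0$. So $g_n/g_0=o_N$ by
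Lemma~\ref{lem.gcd}.

It remains to see that $G_N$ generates when $o_N\ne1$. By \eqref{e.waring},
\begin{equation}\label{e.rect}
\varphi(P_{((N/q)^q)})=(-1)^{N-q}N/q,
\end{equation}
and so $\varphi(G_N)=\pm N/L$. Let $p$ be a prime dividing $o_N$, which means
any prime if $o_N=0$. Then some $p^i$ with $i\ge0$ is admissible, and it
follows that $p^{i_0}$ is the largest admissible power of $p$. Therefore
$v_p(N/L)=v_p(N)-i_0=v_p(g_0)$. As this holds for all $p\mid o_N$, the class
of $N/L$ generates \eqref{e.Q}.
\end{proof}

\begin{cor}
The group $Q_n(\Z)$ has rank $n$. The order of its torsion subgroup divides
$n!$, and equals $n!$ if and only if $d\ge n-1$.
\end{cor}

\begin{proof}
A prime power $q=p^i>1$ is admissible for the $\lfloor n/q\rfloor$ numbers
$N=jq$ with $d<j\le d+n/q$. It contributes a factor $p$ for each of these that
exceeds $d+n$. We have $n!=\prod_q p^{\lfloor n/q\rfloor}$, and no factor is
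lost precisely when $2(d+1)>d+n$.
\end{proof}

\begin{example}
Let $n=4$ and $d=1$. Then $o_N=0$ for $2\le N\le5$, $o_6=6$, $o_8=2$, and all
other $o_N$ are $1$. Over $\Z$ a minimal system of generators is
\[ P_2,\quad P_3,\quad P_{2,2},\quad P_5,\quad P_{3,3}+P_{2,2,2},\quad
P_{2,2,2,2}. \]
No single orbit sum can serve as the generator of degree $6$, since the
available values of $c_\lambda$ are $2,3,6,9$ and $12$.
\end{example}

\section{Minimal generators and regular sequences}\label{sect.reg}

In this section $K=\F$ is a field of characteristic $p>0$.

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
By Theorem~\ref{thm.Z}, $Q_n(\F)_N$ has dimension one if some $p^i$ with
$i\ge0$ is admissible for $N$, and is zero otherwise. In the first case
$q=p^{i_0}$ is admissible. By \eqref{e.Q}, \eqref{e.rect} and
Lemma~\ref{lem.gcd}, the element $P_{((N/q)^q)}$ spans $Q_n(\F)_N$.

Now write $N=jp^i$. Then $p^i$ is admissible if and only if
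$d<j\le d+n/p^i$. In that case $i=i_0$ if and only if $j/p$ is not an integer
greater than $d$. So the listed elements give a basis of $Q_n(\F)$.

To count them put $q_i=\lfloor n/p^i\rfloor$ and
$\delta_i=d-\lfloor(d+n_i)/p\rfloor\ge0$. Among the $q_i$ values of $j$ at
level $i$, we omit the $j=pj'$ with $d<j'\le(d+q_i)/p$. Since
$q_i=pq_{i+1}+n_i$, there are $\max(0,q_{i+1}-\delta_i)$ of these. The total
is
\[ q_0+\sum_{i\ge0}\big(q_{i+1}-\max(0,q_{i+1}-\delta_i)\big)
=n+\sum_{i\ge0}\min(q_{i+1},\delta_i).\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1.2}]
The ideal $I_{n,d}$ has finite colength in a polynomial ring of dimension
$n$. It is therefore generated by a regular sequence if and only if
\eqref{e.count} equals $n$. This means that $\delta_i=0$ whenever
$p^{i+1}\le n$. Now $\delta_i=0$ is equivalent to $n_i\ge(p-1)d$, that is, to
$d=1$ and $n_i=p-1$. So either $n<p$, or $d=1$ and every digit of $n$ below
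the leading one is $p-1$. The latter condition on $n$ says that $n+1=ap^s$
with $1\le a<p$.
\end{proof}

\section{An elimination ideal}\label{sect.elim}

The rest of the paper is concerned with Theorem~\ref{thm1.4}. For a finitely
generated graded module $X$ over a polynomial ring $E$ over $\F$, write
\[ \beta(X)=\sum_i\dim\Tor_i^E(X,\F)\,t^i . \]
Inequalities between polynomials or power series are meant coefficientwise.

In this section $\F$ is any field. Fix $w\ge2$, and declare some of the
nonzero residue classes modulo $w$ to be \emph{exterior}. All other classes,
including zero, are \emph{polynomial}. We use the same words for the integers
in these classes. Let $\gamma$ be the number of exterior classes and let
$\alpha=w-1-\gamma$. Put $j^-=j-1$ if $j$ is exterior, and $j^-=j$ otherwise.

Let $E_m$ be the polynomial ring on the $a_j$ with $1\le j\le m$ polynomial.
Let $C_m$ be the exterior algebra over $E_m$ on the $a_j$ with $1\le j\le m$
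exterior. We give $a_j$ degree $j$. In $C_m$ we set $a_0=1$, and $a_j=0$ for
$j<0$ or $j>m$. For $m<0$ we set $C_m=0$. Define an algebra map
\[ \rho\colon C_m\to C_{m-w}[y],\qquad a_j\mapsto a_j+ya_{j-w}, \]
where $y$ has degree $w$. With our conventions this formula holds for all
integers $j$. Let $Z_m=\ker\rho$, and let $Z_m^c$ be its part of degree $c$ in
the exterior variables. Let $\fa\subset E_m$ be the ideal generated by the
variables $a_j$ of $E_m$ with $w\nmid j$.

\begin{thm}\label{thm.elim}
Let $m=wk+r$ with $0\le r<w$, and let $\epsilon$ be the number of exterior
integers among $1,\dots,r$. Then, as modules over $E_m$,
\[ \sum_cv^c\beta(Z_m^c)=(1+v)^\epsilon\,\Gamma^k,\qquad\text{where}\quad
\Gamma=(1+v)^\gamma-1+\frac{(1+t)^\alpha-1}t . \]
The differentials in the minimal free resolution of $Z_m^c$ have their
entries in $\fa$.
\end{thm}

We will bound the Betti numbers from above by a filtration, and from below by
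passing to the generic point of $\operatorname{Spec}E_m/\fa$. The filtration
is provided by the next lemma. When there are no exterior variables, monomials
with small gaps like those in its proof also appear in \cite{DP}.

\begin{lem}\label{lem.filt}
(a) For $m\ge w$ the ideals $Z_{m,j}=Z_m\cap(a_j,\dots,a_m)$ form a filtration
$Z_m=Z_{m,m-w+1}\supset\dots\supset Z_{m,m+1}=0$. Setting
$a_{j+1}=\dots=a_m=0$ identifies $Z_{m,j}/Z_{m,j+1}$ with
$a_jZ_{j^-}\subset C_j$.

\smallskip
(b) The Hilbert series $H(Z_m)$ does not depend on $\F$.
\end{lem}

\begin{proof}
Modulo $y$, the map $\rho$ sets $a_{m-w+1},\dots,a_m$ equal to zero. So
$Z_m=Z_{m,m-w+1}$. The projections $C_m\to C_j$ and $C_{m-w}\to C_{j-w}$
commute with $\rho$, and hence $Z_{m,j}/Z_{m,j+1}$ embeds in $Z_j\cap a_jC_j$.

We claim that $Z_j\cap a_jC_j=a_jZ_{j^-}$. This is trivial for $j<w$, where
$Z_j=C_j$. For $j\ge w$ we have $\rho(a_j)=ya_{j-w}$ in $C_{j-w}[y]$. If $j$
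is polynomial, this is a nonzerodivisor. If $j$ is exterior and
$f\in C_{j-1}$, then $ya_{j-w}\rho(f)=0$ if and only if $\rho(f)$ vanishes
modulo $a_{j-w}$, that is, $f\in Z_{j-1}$. This proves the claim. Thus
\begin{equation}\label{e.ineq}
H(Z_m)\le\sum_{j=m-w+1}^mz^jH(Z_{j^-})\qquad(m\ge w),
\end{equation}
and (a) will follow once we know that equality holds.

Encode the monomial $a_{\mu_1}a_{\mu_2}\cdots$ of $C_m$ by the weakly
decreasing sequence $\mu_0=m,\mu_1,\mu_2,\dots$, padded with zeros. The
sequences that occur are those whose \emph{gaps}
\[ \mu_0-\mu_1,\quad \mu_1^--\mu_2,\quad \mu_2^--\mu_3,\quad\dots \]
are nonnegative. Call a monomial \emph{reduced} if all its gaps are less than
$w$. Let $h_m(z)$ count the reduced monomials of $C_m$ by degree. Then
$h_m=H(C_m)=H(Z_m)$ for $m<w$. For $m\ge w$, sorting by $j=\mu_1$ gives
$h_m=\sum_{j=m-w+1}^mz^jh_{j^-}$. Induction on the degree and \eqref{e.ineq}
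yield $H(Z_m)\le h_m$ for all $m$.

Adding $w$ to $\mu_0,\dots,\mu_i$ increases the $i$-th gap by $w$ and leaves
the other gaps unchanged. It raises $m$ by $w$ and the degree by $wi$, and it
can be undone whenever that gap is at least $w$. Therefore
\[ \sum_mH(C_m)X^m=\Pi\cdot\sum_mh_mX^m,\qquad
\Pi=\prod_{i\ge0}(1-X^wz^{wi})^{-1}. \]

On the other hand, write $\rho=\sum y^i\rho_i$. Applying $\rho$ twice, with
variables $y$ and $y'$, sends $a_j$ to $a_j+(y+y')a_{j-w}+yy'a_{j-2w}$. This
is symmetric in $y$ and $y'$, so the $\rho_i$ commute. Their transposes make
the graded dual $\bigoplus C_m^*$ a module over a polynomial ring with Hilbert
series $\Pi$. The quotient by the images of the transposes is
$\bigoplus Z_m^*$. By Nakayama's lemma,
\[ \sum_mH(C_m)X^m\le\Pi\cdot\sum_mH(Z_m)X^m . \]
Together with $H(Z_m)\le h_m$ this forces $H(Z_m)=h_m$. Both (a) and (b)
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.elim}]
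Put $B_m=\sum_cv^c\beta(Z_m^c)$ and
\[ B_m'=\sum_{c,i}v^ct^i\operatorname{rank}_{E_m/\fa}
\Tor_i^{E_m}(Z_m^c,E_m/\fa). \]
Computing with the minimal free resolution shows that $B_m'\le B_m$, with
equality if and only if its differentials vanish modulo $\fa$. So we must show
that $B_m=B_m'=(1+v)^\epsilon\Gamma^k$. This is clear for $k=0$, and we use
induction on $k$.

\smallskip
{\bf Step 1.} Reduction to $r=0$. We use the substitution of
\cite[\S3]{DP}. For $1\le s\le r$ and $0\le i<k$ put
\[ a'_{s+wi}=a_{s+w(i+1)}-a_sa_{w(i+1)}, \]
and put $a'_j=a_j$ for the other $j\le wk$. Then $a_1,\dots,a_r$ and
$a_1',\dots,a_{wk}'$ freely generate $C_m$. This change of variables preserves
$E_m$, its homogeneous maximal ideal, $\fa$, and the exterior degree.

Make the same change in $C_{m-w}$. We find $\rho(a_s)=a_s$ for $s\le r$ and
$\rho(a'_j)=a'_j+ya'_{j-w}$, with the same conventions for indices out of
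range. Hence $Z_m\cong Z_{wk}\otimes C_r$. It follows that
$B_m=(1+v)^\epsilon B_{wk}$ and $B_m'=(1+v)^\epsilon B'_{wk}$.

Now let $m=wk$. Each nonzero residue class contains exactly $k$ variables, and
relabelling these classes does not affect $B_m$ or $B_m'$. So we may assume
that $1,\dots,\alpha$ are polynomial and $\alpha+1,\dots,w-1$ are exterior.

\smallskip
{\bf Step 2.} $B_m\le\Gamma^k$. The variable $a_m$ is a nonzerodivisor on
$Z_m$, so $B_m$ may be computed from the $E_{m-1}$-module $Z_m/a_mZ_m$. By
Lemma~\ref{lem.filt} this module is filtered by the $a_jZ_{j^-}$ with
$j=w(k-1)+s$ and $1\le s<w$.

If $s\le\alpha$, this piece is $Z_j$, with the remaining $\alpha-s$ variables
of $E_{m-1}$ acting as zero. By induction it contributes
$(1+t)^{\alpha-s}\Gamma^{k-1}$. If $s>\alpha$, then $E_{j-1}=E_{m-1}$, and the
piece contributes $vB_{j-1}=v(1+v)^{s-1-\alpha}\Gamma^{k-1}$. These
contributions add up to $\Gamma^k$.

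\smallskip
{\bf Step 3.} $B_m'=\Gamma^k$. Identify
$\F[a_w,\dots,a_{wk}]\cong E_m/\fa$ with $R_k$ by $a_{wi}=e_i$, and let
$\mathbb L=\F(x_1,\dots,x_k)$. Then $B'_m$ records the Koszul homology of
$Z_m\otimes_{R_k}\mathbb L$ with respect to the variables in $\fa$.

For $1\le s<w$ put $A_s(X)=\sum_{i=0}^{k-1}a_{s+wi}X^{k-1-i}$. The map $\rho$
sends $A_s$ to $X+y$ times the corresponding polynomial for $C_{m-w}$. By
Vandermonde, the elements $A_s(-x_i)$, $1\le i\le k$, freely generate
$C_m\otimes_{R_k}\mathbb L$. Since
$R_{k-1}[y]\cong R_k[y]/\prod_i(y-x_i)$, the target of $\rho\otimes\mathbb L$
is a product of $k$ algebras, with $y=x_i$ in the $i$-th one. The $i$-th
component of $\rho\otimes\mathbb L$ is induced by a linear surjection on
generators, and its kernel is generated by $A_1(-x_i),\dots,A_{w-1}(-x_i)$.

Thus $Z_m\otimes_{R_k}\mathbb L$ is the tensor product of $k$ copies of the
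augmentation ideal of $C_{w-1}\otimes\mathbb L$. That ideal is the direct sum
of the maximal ideal of a polynomial ring in $\alpha$ variables and a free
module of rank $\binom\gamma c$ in each exterior degree $c>0$. Its Koszul
homology is recorded by $\Gamma$. The K\"unneth formula completes the proof.
\end{proof}

\section{Symmetric powers and the transfer}\label{sect.sym}

Here $\F=\F_p$ and $R_0=\F$. If $X$ is an $R_a$-module and $Y$ is an
$R_b$-module, we regard $X\otimes Y$ as a module over
$R_{a+b}\subset R_a\otimes R_b$. We write $X^{(1)}$ for $X$ regarded as an
$R_{pa}$-module by $e_{pj}\mapsto e_j$ and $e_j\mapsto0$ for $p\nmid j$, with
degrees multiplied by $p$.

Let $M_a$ be the largest $\Sym_a$-fixed quotient of $\F[x_1,\dots,x_a]$, that
is, the $a$-th symmetric power of the vector space $\F[x]$. It is an
$R_a$-module. We have $\bigoplus_aM_a=\F[z_0,z_1,\dots]$, where $z_i$ is the
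class of $x^i$. The operator $\sum_j\tau^je_j$, with $e_0=1$, acts on this
ring as the algebra map $z_i\mapsto z_i+\tau z_{i+1}$. Put
\[ \omega=\frac{(1+t)^{p-1}-1}t,\qquad
\Phi_n(u,v)=\sum_{c=0}^nu^{n-c}v^c\,\beta(R_c\otimes M_{n-c}), \]
where the Betti numbers are taken over $R_n$.

\begin{thm}\label{thm.Phi}
If $n=\sum n_ip^i$ in base $p$, then $\Phi_n(u,v)=\prod_is_i^{n_i}$, where
\[ s_0=u+v,\qquad
s_{i+1}=s_i^{\,p}+(1+t)^{p^{i+1}-p+1}\,\omega\,u^{p^{i+1}}. \]
\end{thm}

We will decompose $M_a$ by means of the transfer $\tr\colon M_a\to R_a$, which
sums over $\Sym_a$. This $R_a$-linear map sends
$z_{\lambda_1}\cdots z_{\lambda_a}$ to $(\prod_{j\ge0}m_j!)P_\lambda$. Here
$m_j$ is the multiplicity of $j$ in $(\lambda_1,\dots,\lambda_a)$, and zeros
are counted. The image $J_a$ of $\tr$ is spanned by the $P_\lambda$ with all
$m_j<p$. The kernels of the transfers together form the ideal
$(z_0^p,z_1^p,\dots)$.

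As in \cite{DP}, $J_a$ is an elimination ideal. Namely, it is the kernel of
\begin{equation}\label{e.rho}
\rho\colon R_a\to R_{a-p}[y],\qquad e_j\mapsto e_j+ye_{j-p}.
\end{equation}
To see this, set $y=x^p$. Then $\rho$ sets $p$ of the variables equal to $x$,
so $\rho(P_\lambda)=\sum_{j:\,m_j\ge p}y^jP_{\lambda\setminus(j^p)}$. Distinct
pairs $(\lambda,j)$ give distinct basis elements, and the assertion follows.

Over $\mathbb C$ the kernel of \eqref{e.rho} is defined by a wheel condition
at a root of unity, in the sense of \cite{FJMMT}. The next proof passes
through this characteristic zero ideal.

\begin{lem}\label{lem.split}
There is an isomorphism of $R_a$-modules
\[ M_a\cong\bigoplus_{0\le m\le a/p}J_{a-pm}\otimes M_m^{(1)}. \]
\end{lem}

\begin{proof}
We first construct an $R_a$-linear section of $\tr\colon M_a\to J_a$. Let
$\tilde J$ be the kernel of \eqref{e.rho} with integer coefficients. It is a
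direct summand as an abelian group. By Lemma~\ref{lem.filt}(b), with $w=p$ and
no exterior classes, the kernels over $\mathbb Q$ and over $\F_p$ have the
same Hilbert series. Hence $\tilde J/p\tilde J=J_a$.

We claim that the coefficient of $P_\lambda$ in any $f\in\tilde J$ is
divisible by the $p$-part of $\prod_{j\ge0}m_j!$. Regard $f$ as the character
of a virtual polynomial representation $V$ of $GL_a(\mathbb C)$. The
coefficient in question is the dimension of the virtual weight space
$V_\lambda$. Let $H$ be a Sylow $p$-subgroup of the stabilizer of $\lambda$ in
$\Sym_a$. Take $1\ne\pi\in H$, and let $h$ be an invertible diagonal matrix.

A nontrivial cycle of $\pi$ has length $l$ divisible by $p$. It contributes a
factor $1+c\tau^l$, with $c\ne0$, to $\det(1+\tau\pi h)$. So this determinant
is divisible by some $1+y\tau^p$ with $y\ne 0$. Since $\rho(f)=0$, we get
\[ 0=\operatorname{trace}(\pi h\,|\,V)
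=\sum_{\mu:\ \pi\mu=\mu}h^\mu\operatorname{trace}(\pi\,|\,V_\mu). \]
As $h$ is arbitrary, the virtual character of $H$ on $V_\lambda$ vanishes away
from the identity. Pairing it with the trivial character shows that $|H|$
divides $\dim V_\lambda$, as claimed.

Over $\Z_{(p)}$ the transfer is injective, and by the claim its image contains
$\tilde J$. Invert it on $\tilde J$ and reduce modulo $p$. This gives a graded
$R_a$-linear section $\sigma\colon J_a\to M_a$.

Now send $f\otimes g\in J_{a-pm}\otimes M_m^{(1)}$ to $\sigma(f)g^p$. This map
is $R_a$-linear, because $\sum\tau^je_j$ acts as an algebra map. The ring
$\F[z_0,z_1,\dots]$ is free over $\F[z_0^p,z_1^p,\dots]$, and
$\bigoplus_a\sigma(J_a)$ is a graded complement to $(z_0^p,z_1^p,\dots)$. So
the sum of these maps is bijective.
\end{proof}

Write $\fa_b\subset R_b$ for the ideal generated by the $e_j$ with $p\nmid j$.

\begin{lem}\label{lem.J}
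Let $b=pk+r$ with $0\le r<p$. Then
\[ \sum_cu^{b-c}v^c\beta(R_c\otimes J_{b-c})
=(u+v)^r\big((u+v)^p-u^p+\omega u^p\big)^k. \]
The minimal free resolution of $R_c\otimes J_{b-c}$ over $R_b$ has its entries
in $\fa_b$.
\end{lem}

\begin{proof}
In \S\ref{sect.elim} take $w=2p$, and let the odd classes be exterior. Thus
$\alpha=p-1$ and $\gamma=p$. Write $a_{2j}=e_j$ and $a_{2j-1}=\theta_j$. Then
$C_{2b}$ is the exterior algebra over $R_b$ on $\theta_1,\dots,\theta_b$, and
$\fa=\fa_b$. For $m=2b$ we have $\epsilon=r$. By Theorem~\ref{thm.elim} it
suffices to show that $Z_{2b}^c\cong R_c\otimes J_a$, where $a=b-c$.

Denote the generators of $R_a$ by $e_j''$, and define an $R_b$-linear map
\[ \psi\colon C_{2b}^c\to R_c\otimes R_a,\qquad
\theta_{j_1}\cdots\theta_{j_c}\mapsto\det(e''_{j_i-l})_{1\le i,l\le c}. \]
By the dual Jacobi--Trudi formula \cite[I.3]{M}, the determinants with
$j_1<\dots<j_c$ are the Schur polynomials in $R_a$ whose diagrams have at most
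$a$ rows and $c$ columns. They give the Schubert basis of the cohomology ring
$(R_c\otimes R_a)\otimes_{R_b}\F$ of the Grassmannian. Since $R_c\otimes R_a$
is free over $R_b$, the map $\psi$ is an isomorphism.

If $a<p$, then $Z^c_{2b}=C^c_{2b}$ and $J_a=R_a$, so we are done. If $a\ge p$,
then $\psi\rho=(1\otimes\rho)\psi$. This follows from
$\rho(\theta_j)=\theta_j+y\theta_{j-p}$ and the linearity of the determinant
in each row; note that the row $(e''_{j-l})_l$ vanishes in $R_{a-p}$ when
$j\le0$ or $j>b-p$. Hence $\psi$ carries $Z_{2b}^c$ onto $R_c\otimes J_a$.
\end{proof}

\begin{lem}\label{lem.twist}
Let $X$ and $Y$ be finitely generated graded modules over $R_m$ and $R_b$
respectively. Assume that the minimal free resolution of $Y$ has its entries
in $\fa_b$, and put $k=\lfloor b/p\rfloor$. Then
\[ \beta(Y\otimes X^{(1)})=(1+t)^{(p-1)m}\,\beta(Y)\,\beta(R_k\otimes X). \]
\end{lem}

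\begin{proof}
Let $e'_j$ and $e''_j$ be the generators of $R_b$ and $R_m$. The left hand
side is computed by the Koszul complex of $Y\otimes X$ on the elements
\[ \tilde e_j=\sum_ie'_{j-pi}e''_i,\qquad 1\le j\le b+pm. \]
Suppose that $p\nmid j$. Then $\tilde e_j$ is a combination of generators of
$\fa_b$. For $j\le b$ it equals $e'_j$ plus a combination of generators of
smaller index. So an invertible matrix over $R_b\otimes R_m$ transforms these
$\tilde e_j$ into the generators of $\fa_b$ followed by $(p-1)m$ zeros. The
zeros give the factor $(1+t)^{(p-1)m}$.

Replace $Y$ by its minimal free resolution $F_\bullet$. The Koszul complex of
$F_\bullet\otimes X$ on the generators of $\fa_b$ is quasi-isomorphic to
$(F_\bullet/\fa_bF_\bullet)\otimes X$. By hypothesis this complex has zero
differential, so it is $\Tor^{R_b}(Y,\F)\otimes(R_b/\fa_b)\otimes X$. Identify
$R_b/\fa_b$ with $R_k$. The remaining elements $\tilde e_{pj}$,
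$1\le j\le k+m$, then act on $R_k\otimes X$ as the generators of $R_{k+m}$.
This gives the other two factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Phi}]
Let $n=pq+n_0$, and put
\[ u_1=(1+t)^{p-1}u^p,\qquad v_1=(u+v)^p-u^p+\omega u^p. \]
By Lemma~\ref{lem.split}, $R_c\otimes M_{n-c}$ is the direct sum of the
modules $(R_c\otimes J_{n-pm-c})\otimes M_m^{(1)}$. Lemmas~\ref{lem.J}
and~\ref{lem.twist}, with $b=n-pm$ and $k=q-m$, now give
\[ \Phi_n(u,v)=(u+v)^{n_0}\sum_{m=0}^qu_1^mv_1^{q-m}\beta(R_{q-m}\otimes M_m)
=(u+v)^{n_0}\Phi_q(u_1,v_1). \]
Iterating, we obtain $\Phi_n=\prod(u_i+v_i)^{n_i}$, where $(u_i,v_i)$ is the
$i$-th iterate of $(u,v)\mapsto(u_1,v_1)$. Finally
$u_i=(1+t)^{p^i-1}u^{p^i}$, and
$u_{i+1}+v_{i+1}=(u_i+v_i)^p+(1+t)\omega u_i^p$. Hence $u_i+v_i=s_i$.
\end{proof}

\begin{remark}\label{rem.cofixed}
Setting $u=1$ and $v=0$ gives the Betti numbers of the fixed quotient $M_n$.
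They depend only on $\lfloor n/p\rfloor$, as predicted in \cite{P}. For $p=2$
and $n=4$ or $5$ we get $(2+t)^2+(1+t)^3=5+7t+4t^2+t^3$, in agreement with the
machine computations reported in the introduction of \cite{P}. In the same
way, Lemma~\ref{lem.J} gives $\beta(J_n)=\omega^{\lfloor n/p\rfloor}$.
\end{remark}

\section{Betti numbers}\label{sect.betti}

We can now compute the Betti numbers of $A=R_n/I_{n,d}$. They do not change
under field extension, so we keep $\F=\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm1.4}]
Put $D=d+1$ and $B=\F[x_1,\dots,x_n]/(x_1^D,\dots,x_n^D)$, so that
$A=B^{\Sym_n}$. The coefficient of $(x_1\cdots x_n)^d$ in a product defines an
invariant nondegenerate form on $B$. Hence the dual $A^*$ is isomorphic, as an
$R_n$-module, to the largest fixed quotient of $B$. This quotient is the part
of $\F[z_0,z_1,\dots]/(z_D,z_{D+1},\dots)$ of degree $n$ in the $z_i$. The
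Koszul complex on $e_1,\dots,e_n$ is self-dual, so
\begin{equation}\label{e.dual}
\dim\Tor_i^{R_n}(A,\F)=\dim\Tor_{n-i}^{R_n}(A^*,\F).
\end{equation}

Let $\mathcal K_c=\bigwedge^c\F[x]\otimes M_{n-c}$, a quotient of the
$R_n$-module $\F[x_1,\dots,x_n]$. Antisymmetrization identifies
$\bigwedge^c\F[x]$ with the free $R_c$-module generated by the Vandermonde
determinant. Thus $\mathcal K_c\cong R_c\otimes M_{n-c}$.

Write $\xi_i$ for $x^i$ in the exterior factor. For $j\ge0$ let
$\kappa_j\colon\mathcal K_c\to\mathcal K_{c-1}$ be the Koszul differential with
$\xi_i\mapsto z_{i+j}$. The $\kappa_j$ anticommute and have square zero. They
are $R_n$-linear, since they commute with the algebra map
$\xi_i\mapsto\xi_i+\tau\xi_{i+1}$, $z_i\mapsto z_i+\tau z_{i+1}$. The sequence
$z_D,z_{D+1},\dots$ is regular, so $(\mathcal K_\bullet,\kappa_D)$ is a
resolution of $A^*$.

It follows that $\Tor^{R_n}(A^*,\F)$ is the homology of the total complex
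$\mathcal K_\bullet\otimes\bigwedge(\varepsilon_1,\dots,\varepsilon_n)$ with
differential $\kappa_D+\partial$, where $\partial\varepsilon_i=e_i$ and the
usual sign rule applies. Filtering by $c$ gives
\begin{equation}\label{e.bound}
\beta(A^*)\le\sum_ct^c\beta(\mathcal K_c)=\Phi_n(1,t).
\end{equation}
The right hand side records the homology of $\partial$ alone.

Now assume that $D\ge n$. On the class of $f\in\F[x_1,\dots,x_n]$, the map
$\kappa_j$ is a signed sum over $l\le c$. Its $l$-th term multiplies $f$ by
$x_l^j$ and then moves the $l$-th variable into the symmetric factor. Each
$x_l$ satisfies $\sum_{i=0}^n(-1)^ie_ix_l^{D-i}=0$. Therefore
\[ \kappa_D=\sum_{i=1}^ne_i\kappa'_i,\qquad\text{where}\quad
\kappa_i'=(-1)^{i-1}\kappa_{D-i}. \]
The operators $\eta_i=\varepsilon_i\kappa_i'$ have homological degree zero.
They commute with each other and with the $\kappa_j'$, and they satisfy
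\[ \eta_i^2=0,\qquad\eta_i\kappa_i'=0,\qquad
\partial\eta_i-\eta_i\partial=e_i\kappa_i'. \]
Hence $(1+\eta_i)^{-1}\partial(1+\eta_i)=\partial+e_i\kappa'_i$, and
conjugation by $\prod_i(1+\eta_i)$ transforms $\partial$ into
$\partial+\kappa_D$. So equality holds in \eqref{e.bound}.

By Theorem~\ref{thm.Phi}, $\Phi_n(1,t)=\prod s_i(t)^{n_i}$, with $u=1$ and
$v=t$. The polynomials $t^{p^i}s_i(1/t)$ satisfy the recursion \eqref{e.b},
so they are the $b_i$. The theorem now follows from \eqref{e.dual}.
\end{proof}

\begin{example}
For $p=2$ we have $b_1=1+3t+2t^2$ and $b_2=1+7t+16t^2+15t^3+5t^4$. Thus for
every $d\ge3$ the Betti numbers of $R_4/I_{4,d}$ are $1,7,16,15,5$. For
$n=p=3$ and $d\ge2$ they are $1,4,6,3$.
\end{example}

\begin{remark}\label{rem.sharp}
The coefficient of $t$ in $\prod b_i^{n_i}$ is
$\sum_{i\ge0}\lfloor n/p^i\rfloor$, the number of generators in Galetto's
original list. If $p(d+1)\le d+n$, then Theorem~\ref{thm1.1} omits
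$P_{p(d+1)}$ from that list, and the bound in Theorem~\ref{thm1.4} is not
attained. For $p=2$ this inequality reads $d<n-1$. So in characteristic two
the formula of Theorem~\ref{thm1.4} holds if and only if $d\ge n-1$.
\end{remark}

\begin{thebibliography}{FJMMT}

\bibitem[AR]{AR} A. Adem and Z. Reichstein, \emph{Bundles, cohomology and
truncated symmetric polynomials}, Doc. Math. \textbf{15} (2010), 1029--1047;
arXiv:0906.4799.

\bibitem[Bor]{Bor} A. Borel, \emph{Topology of Lie groups and characteristic
classes}, Bull. Amer. Math. Soc. \textbf{61} (1955), 397--432.

\bibitem[CKW]{CKW} A. Conca, C. Krattenthaler and J. Watanabe, \emph{Regular
sequences of symmetric polynomials}, Rend. Semin. Mat. Univ. Padova
\textbf{121} (2009), 179--199.

\bibitem[DP]{DP} H. Derksen and A. Pevzner, \emph{Syzygies of the transfer
ideal of the symmetric group}, arXiv:2604.27341.

\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and
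Y. Takeyama, \emph{Symmetric polynomials vanishing on the diagonals shifted by
roots of unity}, arXiv:math/0209126.

\bibitem[G]{G} F. Galetto, \emph{Generators of truncated symmetric
polynomials}, J. Pure Appl. Algebra \textbf{221} (2017), 276--285;
arXiv:1011.6068.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MM]{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[P]{P} A. Pevzner, \emph{Symmetric group fixed quotients of polynomial
rings}, arXiv:2301.13377.

\end{thebibliography}

\end{document}
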